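# Multiplicative Chow–Künneth Decompositions for O'Grady Tenfolds Attached to Cubic Fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Beauville's splitting conjecture, in the motivic form of Shen and Vial, for the 20-dimensional family of hyperkähler varieties of OG10 type attached to cubic fourfolds. The proof rests on a description of generically defined cycles on up to eleven copies of a cubic fourfold. For these tenfolds we deduce O'Grady's conjecture on modified diagonals and the Beauville–Voisin conjecture.

## 1 Introduction

### 1.1 Beauville's splitting

Let $X$ be a complex projective hyperkähler variety of dimension $2n$ and let $\mathfrak h(X)$ be its Chow motive. All Chow groups and motives have rational coefficients. The intersection product makes $\mathfrak h(X)$ an algebra. A *multiplicative Chow–Künneth decomposition* is a decomposition
$$\mathfrak h(X)=\bigoplus_i\mathfrak h^i(X)$$
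such that $\mathfrak h^i(X)$ has realization $H^i(X,\mathbb Q)$ and the product maps $\mathfrak h^i\otimes\mathfrak h^j$ to $\mathfrak h^{i+j}$. It is *self-dual* if $\mathfrak h^i$ and $\mathfrak h^j$ are orthogonal under the Poincaré pairing for $i+j\neq4n$. Such a decomposition gives the Chow ring a second grading,
$$\mathrm{CH}^p(X)_{(s)}=\mathrm{Hom}\big(\mathbf 1(-p),\mathfrak h^{2p-s}(X)\big).$$
Refining a conjecture of Beauville [Bea], Shen and Vial [SV] conjectured that every $X$ has a multiplicative Chow–Künneth decomposition.

Let $Y\subset\mathbb P^5$ be a smooth cubic fourfold. Its Fano variety of lines is a moduli space $M(\lambda)$ of stable objects in the Kuznetsov component of $Y$, where $\lambda^2=2$ [BLMS, LPZ1]. Li, Pertusi and Zhao [LPZ2] showed that for a generic stability condition $M(2\lambda)$ has a symplectic resolution $X_Y$, which is deformation equivalent to O'Grady's tenfold [OG1].

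For very general $Y$, let $\Lambda=H^2(X_Y,\mathbb Z)$ and let $\Lambda_0\subset\Lambda$ be the Néron–Severi lattice, which has rank two. We call a projective variety $X$ of OG10 type *of cubic type* if some isometry $\Lambda\cong H^2(X,\mathbb Z)$ maps $\Lambda_0$ into $\mathrm{NS}(X)$.

**Theorem 1.1.** *Every tenfold $X$ of cubic type has a self-dual multiplicative Chow–Künneth decomposition for which all divisor classes and all Chern classes of $X$ lie in $\mathrm{CH}^*(X)_{(0)}$.*

By the description of the second cohomology in [LPZ2, PR], the theorem applies to:

* $X_Y$ for every smooth cubic fourfold $Y$;
* Voisin's twisted intermediate Jacobian tenfolds [Voi5], which are birational to $X_Y$ [LPZ2];
* O'Grady's resolutions of moduli spaces of sheaves of class $2v$, $v^2=2$, on a K3 surface $S$, whenever $v$ lies in a sublattice $A_2$ of the algebraic Mukai lattice.

For O'Grady's original choice $v=(1,0,-1)$, the last condition holds when $S$ has a line bundle of degree $2(r^2-r+1)=2,6,14,26,\dots$. The theorem does not cover all varieties of OG10 type, whose polarized moduli spaces have dimension 21.

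### 1.2 Modified diagonals and tautological classes

Let $o$ be a zero-cycle of degree one on $X$. For $\emptyset\ne I\subset\{1,\dots,m\}$, let $\Delta_I\in \mathrm{CH}(X^m)$ be the product of the small diagonal in the factors indexed by $I$ with $o$ in the other factors. Set
$$\Gamma^m(X,o)=\sum_I(-1)^{m-|I|}\Delta_I .$$
O'Grady [OG2] conjectured that $\Gamma^{2n+1}(X,o)=0$ for a suitable $o$. Voisin [Voi4] proved this for Hilbert schemes of K3 surfaces.

**Corollary 1.2.** *Let $X$ be of cubic type and let $o=c_{10}(X)/\deg c_{10}(X)$. Then $\Gamma^{11}(X,o)=0$.*

The construction also gives the Beauville–Voisin conjecture [Bea, Voi3] for these varieties.

**Corollary 1.3.** *If $X$ is of cubic type, the subring of $\mathrm{CH}^*(X)$ generated by divisors and Chern classes injects into cohomology.*

### 1.3 Earlier work

Multiplicative Chow–Künneth decompositions were constructed for K3 surfaces [BV], their Hilbert schemes [Via, NOY], and generalized Kummer varieties [FTV]. The Chow ring of the Fano variety of lines was studied in [SV]. We know of no earlier example of OG10 type.

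In type OG10, Floccari, Fu and Zhang [FFZ] proved that $\mathfrak h(X_Y)$ lies in the tensor category generated by $\mathfrak h(Y)$. See [Ped] for the motives of the Laza–Saccà–Voisin tenfolds and [HS] for the Lefschetz standard conjecture.

We follow Fu, Laterveer and Vial [FLV] in reducing statements about a moduli space to generically defined cycles on $Y^m$. They determined these cycles for $m\le4$. A direct application of their method to the small diagonal of $X_Y$ would require all such cycles for $m\le15$. We use the exceptional divisor of $X_Y$ to reduce the problem to $m\le 7$, together with cycles of dimension at least $2m-1$ for $m\le11$. These cycles are then controlled by classifying Cayley–Bacharach sets on $Y$.

### 1.4 Plan

Section 2 treats powers of the generic cubic; the result is Theorem 2.1. In Section 3 we construct the decomposition for the generic tenfold. In Section 4 we specialize it, and prove Theorem 1.1 and its corollaries.

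## 2 Cycles on powers of the generic cubic

### 2.1 Basic definitions

Let $A=H^0(\mathbb P^5,\mathcal O(3))$, let $k=\mathbb C(A)$, and let $Y\subset\mathbb P^5_k$ be the generic cubic. Fix an isomorphism $\bar k\cong\mathbb C$ which identifies $Y_{\bar k}$ with a very general complex cubic. Cohomology is taken with respect to this isomorphism. Base change from $k$ to $\bar k$ is injective on Chow groups.

The cubic $Y_{\bar k}$ contains no plane, and the lines through any of its points form a curve (see [CS]). The Hodge structure
$$V=H^4_{\rm prim}(Y_{\bar k},\mathbb Q(2))$$
has dimension 22. Its Hodge group is $\mathrm{SO}(V)$, since the monodromy group is Zariski dense in $\mathrm O(V)$.

Let $h$ be the hyperplane class and set
$$\pi=\Delta_Y-\tfrac13\sum_{a=0}^4h^a\times h^{4-a},\qquad \mathfrak t=(Y,\pi)(2).$$
The motive $\mathfrak t$ is self-dual and has realization $V$. The *primitive part* of a cycle on $T\times Y^m$ is its image under $\pi$ applied in each of the $m$ factors. We use three facts about a cycle $z$ on $T\times Y$.

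* **(P1)** If $z$ is restricted from $T\times\mathbb P^5$, its primitive part is zero.
* **(P2)** The primitive part of $h\cdot z$ is zero.
* **(P3)** The primitive part of the diagonal pushforward of $z$ to $T\times Y^2$ has the form $z_0\times\pi$, with $z_0\in\mathrm{CH}(T)$.

The first is clear, and the second follows from the first by the self-intersection formula for $Y\subset\mathbb P^5$. The third follows from (P2) and the vanishing of the primitive part of the small diagonal in $Y^3$ [Dia, FLV].

Define
$$G^j_m=\mathrm{Hom}\big(\mathbf 1(-j),\mathfrak t^{\otimes m}\big)\subset\mathrm{CH}^{2m+j}(Y^m).$$
Its elements are the primitive parts of cycles of dimension $2m-j$ defined over $k$. A *matching* is a class $\prod\mathrm{pr}_{ab}^*\pi\in G_m^0$, where the product runs over a partition of $\{1,\dots,m\}$ into pairs.

**Theorem 2.1.** *Suppose that $m\le7$, or that $m\le11$ and $j\le1$. Then $G^j_m=0$ if $j\neq0$, and $G^0_m$ is spanned by matchings.*

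### 2.2 Reduction to Cayley–Bacharach sets

A finite set $\Gamma\subset\mathbb P^5$ is $\mathrm{CB}(r)$ if every form of degree $r$ which vanishes at all but one point of $\Gamma$ vanishes on $\Gamma$. Let $C_m\subset Y^m$ be the closure of the locus of $m$ distinct points forming a $\mathrm{CB}(3)$ set.

**Lemma 2.2.** *The group $G^j_m$ is spanned by primitive parts of subvarieties which lie in $C_m$ or in a diagonal $\{x_a=x_b\}$.*

*Proof.* Let
$$I=\{(f,x)\in A\times(\mathbb P^5)^m: f(x_1)=\dots=f(x_m)=0\}.$$
For a subvariety $W\subset(\mathbb P^5)^m$, the scheme $I$ is a vector bundle over a dense open subset of $W$. Let $I_W$ be the closure of this bundle. By localization, homotopy invariance and noetherian induction, for every closed $T\subset(\mathbb P^5)^m$ the group $\mathrm{CH}(I|_T)$ is spanned by the classes $[I_W]$ with $W\subset T$. In particular, $\mathrm{CH}(Y^m)$ is spanned by the restrictions $z_W$ of the $[I_W]$ to the generic fibre of $I\to A$.

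We show by induction on $\dim W$ that the primitive part of $z_W$ lies in the stated span. This is clear if the general point of $W$ has two equal entries or is $\mathrm{CB}(3)$. Otherwise, after renumbering, the condition $f(x_m)=0$ is independent of the other conditions at the general point of $W$.

Define $I'_W$ like $I_W$, omitting the last condition. The section $f(x_m)$ is nonzero on $I'_W$. Its divisor is $[I_W]$ plus a cycle on $I|_T$ for some closed $T\subsetneq W$. On the generic fibre this divisor is the restriction to $Y^m$ of a cycle on $Y^{m-1}\times\mathbb P^5$, so its primitive part vanishes by (P1). The induction hypothesis applies to the cycle on $I|_T$. ∎

### 2.3 Small Cayley–Bacharach sets

In this subsection we work over $\bar k$. We use the following facts.

* **(C1)** If $\Gamma$ is $\mathrm{CB}(r)$ and $\Pi$ is a proper linear subspace, then $\Gamma\setminus\Pi$ is $\mathrm{CB}(r-1)$. (Multiply by a general linear form vanishing on $\Pi$.)
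* **(C2)** A nonempty $\mathrm{CB}(r)$ set has at least $r+2$ points. It is collinear if it has at most $2r+1$ points [BCD, Lemma 2.4].
* **(C3)** Eight points of a plane impose independent conditions on cubics, unless five are collinear or all lie on a conic [GH]. In particular, they do so if they lie on an integral cubic.

**Lemma 2.3.** *A $\mathrm{CB}(2)$ set $\Gamma$ of at most seven points is coplanar.*

*Proof.* Suppose not, and let $\Pi$ be a plane containing the largest number $n\ge3$ of points of $\Gamma$. The set $\Gamma\setminus\Pi$ is $\mathrm{CB}(1)$ with at most four points, so it is coplanar and has at most $n$ points. It therefore consists of three points on a line $L$. Then $n=4$ and $|\Gamma|=7$.

For every $p\in\Gamma\setminus L$, the set $\Gamma\setminus\langle L,p\rangle$ must consist of three collinear points. Hence $\Gamma\setminus L$ consists of four points on a line $L'$. A plane through $L'$ and one further point of $\Gamma$ omits one or two points, contradicting (C1) and (C2). ∎

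Let $F$ be the Fano variety of lines of $Y$. Let $G$ be the 9-dimensional Grassmannian of planes in $\mathbb P^5$, and let $\mathcal E\subset G\times Y$ be the flat family of plane sections. A non-integral plane section contains a line. Such sections are parametrized by a $\mathbb P^3$-bundle over $F$, so they form an irreducible family of dimension 7.

The fibre power $\mathcal E^m_G$ is integral of dimension $9+m$. Let $\mathcal V$ be the rank 9 bundle on $G$ with fibres $H^0(\mathcal E_\Pi,\mathcal O(3))$. Evaluation at nine points has a determinant, which is a section of a line bundle on $\mathcal E^9_G$. It does not vanish identically over any plane with integral section, so each component of its divisor dominates $G$. Hence
$$a[B]+b\sum_{i<j}[x_i=x_j]=\Big(3\sum_ih_i-c_1(\mathcal V)\Big)\cap[\mathcal E^9_G],\qquad a>0.\tag{2.1}$$
Here $B$ is the irreducible divisor defined on the generic plane section by $\sum x_i\sim3h$.

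**Proposition 2.4.** *For $m\le11$ we have $\dim C_m\le2m-1$. A component of dimension $2m-1$ is the closure of one of the following loci:*

1. *five points on a line in $Y$;*
2. *eight points on a smooth conic in $Y$;*
3. *the image of $B$ in $Y^9$;*
4. *ten points on a plane section of $Y$;*
5. *eleven points on a twisted cubic in $Y$.*

*Proof.* Let $Z$ be a component of dimension at least $2m-1$ and let $\Gamma$ be its general point.

*Case 1: $\Gamma$ is collinear.* Since $m\geq5$, the line lies in $Y$. Thus $\dim Z\le4+m$, which gives (1).

*Case 2: $\Gamma$ spans a plane $\Pi$.* By (C2) we have $m\ge8$, and $\dim Z\le9+m$ gives $m\le10$. For $m=10$ we get (4). For $m=9$ the determinant above vanishes at $\Gamma$, and we get (3).

For $m=8$ the curve $\Pi\cap Y$ is not integral, by (C3). So $\dim Z=15$, the curve is the union of a line and a smooth conic, and the points are general on the components containing them. The points on the line form a $\mathrm{CB}(1)$ set. If this set were nonempty, the conic would carry a nonempty $\mathrm{CB}(2)$ set of at most five points, contradicting (C2). This gives (2).

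*Case 3: $\Gamma$ is not coplanar, but contains four coplanar points.* Let $\Pi$ be a plane containing the largest number $n\geq4$ of points of $\Gamma$. By (C1) and Lemma 2.3, the set $\Gamma\setminus\Pi$ is coplanar. It therefore has at most $\min(n,11-n)\le5$ points. By (C2) it consists of at least four points on a line $L$, and $L\subset Y$. Put $\Gamma'=\Gamma\setminus L\subset\Pi$. This is a $\mathrm{CB}(2)$ set with $4\le|\Gamma'|\le7$.

Suppose $\Gamma'$ lies on a line $L'$. Then $L'\subset Y$, and $L'$ is skew to $L$. Both $\Gamma\cap L$ and $\Gamma\cap L'$ are then $\mathrm{CB}(3)$, so $m\ge10$. Hence $\dim Z\le8+m\le2m-2$, a contradiction.

Suppose $\Gamma'$ is not collinear. Any cubic form on $\Pi$ vanishing on $\Pi\cap L$ extends to a cubic form vanishing on $L$. So every point of $\Gamma'$ occurs in a linear relation among the evaluations of cubics at $\Gamma'\cup(\Pi\cap L)$. The points which occur in such relations form a $\mathrm{CB}(3)$ set. This set is not collinear, so it has at least eight points.

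It follows that $|\Gamma'|=7$, that $m=11$, and that $L$ meets $\Pi$. By (C3) the curve $\Pi\cap Y$ is not integral. There are at most 7 parameters for $\Pi$, at most 2 for a line meeting this curve, and 11 for the points. Thus $\dim Z\le20$, again a contradiction.

*Case 4: no four points of $\Gamma$ are coplanar.* By (C2) and Lemma 2.3, every nonempty $\mathrm{CB}(2)$ subset of $\Gamma$ has at least eight points. Applying (C1) to the span of four points shows that $\Gamma$ spans a $\mathbb P^3$. Applying it to the span of three points shows that $m=11$ and that any eight points of $\Gamma$ are $\mathrm{CB}(2)$.

Seven points in linearly general position in $\mathbb P^3$ impose independent conditions on quadrics, so $\Gamma$ imposes exactly seven. By Castelnuovo's lemma [GH], nine or more points in linearly general position in $\mathbb P^3$ with this property lie on a twisted cubic. This curve meets $Y$ in at least eleven points, so it lies in $Y$. By [LLSvS] the twisted cubics in $Y$ form an irreducible family of dimension 10. We get (5). ∎

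### 2.4 Points on curves

Let $\mathcal C\subset T\times Y$ be a flat family of curves with smooth general fibre over a smooth projective variety $T$. Let $x_{\mathcal C}\in\mathrm{CH}^3(T\times Y)$ be the primitive part of $[\mathcal C]$. The primitive part of the image of $[\mathcal C^m_T]$ in $\mathrm{CH}(Y^m)$ is
$$\langle\mathcal C\rangle_m=\mathrm{pr}_{Y^m*}\Big(\prod_{i=1}^m\mathrm{pr}_{T,i}^*\,x_{\mathcal C}\Big).$$
Let $\mathcal L\subset F\times Y$ be the universal line.

**Lemma 2.5.** *We have $\langle\mathcal L\rangle_m=0$ for $m\ne4$.*

*Proof.* For a general line $\ell$ there is a unique plane meeting $Y$ in a cycle $2\ell+\ell'$. Voisin's map $\ell\mapsto\ell'$ has degree 16 [Voi2]. Choose a resolution $\tau\colon\widetilde F\to F$ on which the plane is everywhere defined, and let $\varphi\colon\widetilde F\to F$ be the induced morphism. By (P1), applied to this family of plane sections,
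$$\varphi^*x_{\mathcal L}=-2\,\tau^*x_{\mathcal L}.$$
Hence $16\langle\mathcal L\rangle_m=(-2)^m\langle\mathcal L\rangle_m$. ∎

**Lemma 2.6.** *Let $T$ be a smooth projective variety over $\bar k$ with $H^1(T)=0$. Then every cycle $z$ of codimension at most two on $T\times Y_{\bar k}$ has zero primitive part.*

*Proof.* Since $\mathrm{CH}_0(Y_{\bar k})=\mathbb Q$, the diagonal is the sum of $[\mathrm{pt}\times Y]$ and a cycle supported on $Y\times S$, for some divisor $S$ [BS]. So $z$ is the sum of an exterior product and the pushforward of a cycle of codimension at most one on $T\times\widetilde S$, where $\widetilde S$ resolves $S$. Since $H^1(T)=0$, the latter cycle is also a sum of exterior products. Finally, $\mathrm{CH}^{\le2}(Y_{\bar k})$ injects into cohomology [BS], and is therefore spanned by $1,h,h^2$. ∎

**Proposition 2.7.** *The classes of the five loci of Proposition 2.4 have zero primitive part.*

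*Proof.* Locus (1) is covered by Lemma 2.5.

By (P1) we have $x_{\mathcal E}=0$, which settles (4). In (2.1), every term other than $a[B]$ involves at most two of the nine points. Each remaining point contributes a factor $x_{\mathcal E}$ to the primitive part of that term. This settles (3).

The conics form a flat family over a $\mathbb P^3$-bundle over $F$. By [LLSvS, Theorems A and B], the twisted cubics are the general members of a flat family over a $\mathbb P^2$-fibration whose base is a smooth blow-up of a hyperkähler eightfold. In both cases the parameter space is a Brauer–Severi scheme $T\to T_0$ of positive relative dimension, with $H^1(T_0)=0$.

Write $x_{\mathcal C}=\sum_i\xi^ix_i$, where $\xi$ is the relative canonical class and $x_i\in\mathrm{CH}^{3-i}(T_0\times Y)$ is primitive. Lemma 2.6 gives $x_i=0$ for $i>0$. So the product defining $\langle\mathcal C\rangle_m$ is pulled back from $T_0\times Y^m$, and its pushforward is zero. This settles (2) and (5). ∎

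### 2.5 Proof of Theorem 2.1

We use induction on $m$, the case $m=0$ being clear. By (P3), a cycle on a diagonal contributes an element of $G^j_{m-2}\times\pi$, up to permutation. These contributions have the required form by induction. By Lemma 2.2 it remains to treat cycles on $C_m$.

If $j\le1$, these cycles have dimension at least $2m-1$. They contribute zero by Propositions 2.4 and 2.7.

Now let $m\le7$. By (C2), the set $C_m$ is empty for $m\le4$, and lies in the image of $\mathcal L^m_F$ for $5\le m\le7$. The variety $F$ is the generic fibre over $A$ of a vector bundle on the Grassmannian of lines. So $\mathrm{CH}^*(F)$ is generated by the Chern classes $g,c$ of the dual tautological bundle, and $\mathrm{CH}^*(\mathcal L^m_F)$ is generated by $g,c,h_1,\dots,h_m$. We have
$$c=gh_1-h_1^2,\qquad g=h_1+h_2-[x_1=x_2].$$
Hence every class of positive codimension on $\mathcal L^m_F$ is a sum of multiples of the $h_i$ and a class supported on a diagonal. The former contribute zero by (P2). The fundamental class contributes zero by Lemma 2.5. ∎

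## 3 The generic tenfold

### 3.1 Pure motives

We call a motive over $k$ *pure of degree $d$ and length $\le r$* if it is a direct summand of a finite sum of motives $\mathfrak t^{\otimes i}(-d)$ with $i\le r$. Degrees and length bounds add under tensor product.

**Lemma 3.1.** *Let $N,N'$ be pure of degrees $d,d'$ and lengths $\le r,\le r'$. Assume that*
$$r+r'\le7,\qquad\text{or}\qquad r+r'\le11\ \text{ and }\ d\le d'+1.$$
*If $d\ne d'$, then $\mathrm{Hom}(N,N')=0$. If $d=d'$, then $\mathrm{Hom}(N,N')$ is spanned by matchings, and maps isomorphically onto the space of morphisms of Hodge structures.*

*Proof.* By self-duality of $\mathfrak t$,
$$\mathrm{Hom}\big(\mathfrak t^{\otimes i}(-d),\mathfrak t^{\otimes i'}(-d')\big)=G^{d-d'}_{i+i'}.$$
For $m<22$ the matchings form a basis of $(V^{\otimes m})^{\mathrm{SO}(V)}$, by classical invariant theory. Now apply Theorem 2.1. ∎

In particular, a pure motive of length $\le5$ is determined by its Hodge structure, and every decomposition of this Hodge structure lifts to the motive.

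**Lemma 3.2.** *Consider finite sums of pure motives of length $\le5$, of possibly different degrees. Every direct summand of such a sum is again such a sum. A morphism between such sums is an isomorphism if it is one in cohomology.*

*Proof.* By Lemma 3.1, no nonzero morphism between the pure summands raises the degree, and those preserving the degree are detected in cohomology. So the homologically trivial endomorphisms are those which lower the degree. They form a nilpotent ideal, and every idempotent is conjugate to its degree-preserving part. This proves the first claim. For the second, the morphism is triangular with invertible diagonal entries. ∎

### 3.2 The moduli space

The stability condition of [BLMS] on the Kuznetsov component of $Y_{\bar k}$ does not depend on the auxiliary line used in its construction [LPZ1]. Semistability is therefore Galois invariant, and the moduli spaces $F=M(\lambda)$ and $M=M(2\lambda)$ descend to $k$.

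We recall their geometry from [LPZ2]. The complement of the stable locus $M^s$ is the singular locus $\Sigma\cong\mathrm{Sym}^2F$. The resolution $X=X_Y$ is the blow-up of $M$ along the reduced scheme $\Sigma$. We write $D$ for the exceptional prime divisor and $\sigma$ for its class.

The analytic local structure is the one found by Lehn and Sorger [LS]. Away from the diagonal of $\Sigma$, the space $M$ has transversal $A_1$ singularities. Along the diagonal it is the product of a smooth fourfold with
$$\{b\in\mathfrak{sp}_4=\mathrm{Sym}^2\mathbb C^4: b^2=0\}.$$
The singular locus of this cone is $\{u^2:u\in\mathbb C^4\}=\mathbb C^4/\pm1$. Its blow-up consists of the pairs $(U,b)$, where $U\subset\mathbb C^4$ is Lagrangian and $b\in\mathrm{Sym}^2U$.

Let $\widehat D$ be the reduced component of $D\times_\Sigma\mathrm{Bl}_\Delta(F\times F)$ which dominates $\Sigma$. Up to the smooth factor, its local model is
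$$\{(u,\ell,U):u\in\ell\subset U,\ \dim\ell=1\}.$$
So $\widehat D$ is a smooth conic bundle over $\mathrm{Bl}_\Delta(F\times F)$. It is defined over $k$, and comes with a morphism
$$\iota\colon\widehat D\to X,\qquad\iota(\widehat D)=D,\qquad\iota_*[\widehat D]=2\sigma.$$

We also need three facts about the cohomology of $X$.

* **(H1)** $H^2(X)\cong V(-1)\oplus\mathbb Q(-1)^2$ [LPZ2].
* **(H2)** The odd cohomology vanishes, $H^{2d}=H^2\cdot H^{2d-2}$ for $d=2,4,5$, and $H^6$ is a Hodge summand of $\mathrm{Sym}^3H^2\oplus(\mathrm{Sym}^2H^2)(-1)$. This follows from the Looijenga–Lunts–Verbitsky decomposition $H^*=V_{(5)}\oplus V_{(2,2)}$ of [GKLR].
* **(H3)** The class $\sigma$ satisfies hard Lefschetz, since its Beauville–Bogomolov square is nonzero (see [GKLR]).

The next lemma follows the arguments of Bülles [Bül] and [FFZ], with the count of factors used in [FLV]. We include the proof because we need the statement over $k$.

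**Lemma 3.3.** *The identity of $\mathfrak h(F)$ is a sum of morphisms factoring through pure motives of length $\le2$. The identity of $\mathfrak h(X)$ is a sum of morphisms factoring through pure motives of length $\le5$ or through Tate twists of $\mathfrak h(\widehat D)$.*

*Proof.* Choose a Brauer–Severi scheme $P\to M^s$ on which there is a universal object $\mathcal U$. Markman's formula [Mar1], which holds in the Chow ring and for K3 categories [MZ, Bül, FFZ], gives
$$[P\times_{M^s}P]=c_{10}\big(-R\mathrm{pr}_{*}R\mathcal Hom(\mathcal U_1,\mathcal U_2)\big)\quad\text{on }P\times P.$$
Let $\rho\colon\overline P\to X$ be a smooth projective compactification, and extend $\mathrm{ch}(\mathcal U)$ to $\overline P\times Y$. By Grothendieck–Riemann–Roch, the right side extends to a polynomial $\gamma$ of weighted degree 10 in classes $\gamma_i\in\mathrm{CH}^i(\overline P\times\overline P)$, $i\geq 1$. Each $\gamma_i$ is a sum of correspondences factoring through Tate twists of $\mathfrak h(Y)$.

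Since $H^1(\overline P)=0$, the class $\gamma_1$ is a sum of pullbacks from the two factors, so it factors through Tate motives. If two correspondences factor through $N_1$ and $N_2$, their intersection product factors through $N_1\otimes N_2$. Each monomial of $\gamma$ has at most five factors $\gamma_i$ with $i\ge2$. Hence $\gamma$ factors through a sum of pure motives of length $\le5$.

Choose a cycle $\eta$ on $\overline P$ with $\rho_*\eta=[X]$. Then
$$\Delta_X-(\rho\times\rho)_*\big(\gamma\cdot(\eta\times\eta)\big)$$
vanishes on $M^s\times M^s$. It is therefore a sum of cycles pushed forward from $\widehat D\times X$ and $X\times\widehat D$. This proves the claim for $X$. For $F$ the same argument applies with $c_4$ and no boundary. ∎

### 3.3 The exceptional divisor

From now on a lower index $d$ refers to cohomological degree $2d$.

**Proposition 3.4.** *There is a multiplicative decomposition $\mathfrak h(\widehat D)=\bigoplus_d\mathfrak h_d(\widehat D)$ in which $\mathfrak h_d(\widehat D)$ is pure of degree $d$ and length $\le4$.*

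*Proof.* By Lemmas 3.2 and 3.3, $\mathfrak h(F)$ is a sum of pure motives $\mathfrak h_d(F)$ of length $\le2$. The components $\mathfrak h_a\otimes\mathfrak h_b\to\mathfrak h_d$ of the product have total length $\le6$. By Lemma 3.1 they vanish for $d\ne a+b$. So $F\times F$ has a multiplicative decomposition into pure motives of length $\le4$.

For any variety with such a decomposition, Lemma 3.1 shows that a cycle of codimension $d$ defined over $k$ lies in the summand of degree $d$.

Let $e$ be the class of the exceptional divisor of $R=\mathrm{Bl}_\Delta(F\times F)$. Then
$$\mathfrak h(R)=\mathfrak h(F\times F)\oplus\bigoplus_{i=1}^3e^i\cdot\mathrm{pr}_1^*\mathfrak h(F).$$
Give $e$ degree one. The product is determined by the rule $e\alpha=e\cdot\mathrm{pr}_1^*\Delta^*\alpha$ on $\mathfrak h(F\times F)$, and by the relation expressing $e^4$ through lower powers of $e$, the Chern classes of $F$, and $[\Delta]$. Both are homogeneous.

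Likewise $\mathfrak h(\widehat D)=\mathfrak h(R)\oplus\xi\cdot\mathfrak h(R)$ for the relative canonical class $\xi$. The quadratic relation satisfied by $\xi$ has coefficients in $\mathrm{CH}^*(R)$, so it is homogeneous as well. ∎

### 3.4 Multiplicativity

**Theorem 3.5.** *There is a self-dual multiplicative decomposition $\mathfrak h(X)=\bigoplus_{d=0}^{10}\mathfrak h_d$ in which $\mathfrak h_d$ is pure of degree $d$ and length $\le\min(d,10-d)$. Every cycle of codimension $d$ defined over $k$ lies in $\mathfrak h_d$.*

*Proof. Step 1: the decomposition.* By Lemmas 3.2 and 3.3 and Proposition 3.4, $\mathfrak h(X)$ is a sum of pure motives of length $\le5$. Let $\mathfrak h_1$ and $\mathfrak h_3$ be the summands of degrees 1 and 3 in one such decomposition. By (H1) and (H2) they have lengths $\le1$ and $\le3$. Let $\mathfrak h_0=\mathbf 1$ be the unit.

For $d=2,4,5$ we define $\mathfrak h_d$ inductively. The motive $\mathfrak h_1\otimes\mathfrak h_{d-1}$ is pure of length $\le d\le 5$. By (H2), the product maps its realization onto $H^{2d}(X)$. Let $\mathfrak h_d$ be a direct summand whose realization maps isomorphically onto $H^{2d}(X)$.

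For $d\ge6$ put $\mathfrak h_d=\mathfrak h_{10-d}(10-2d)$, and map it to $\mathfrak h(X)$ by multiplication with $\sigma^{2d-10}$.

By (H3), the resulting morphism $\bigoplus\mathfrak h_d\to\mathfrak h(X)$ is an isomorphism in cohomology. By Lemma 3.2 it is an isomorphism, and we use it as an identification.

*Step 2: $\iota^*$ maps $\mathfrak h_d$ to $\mathfrak h_d(\widehat D)$.* For $d=0,1,3$, the components $\mathfrak h_d\to\mathfrak h_c(\widehat D)$ have total length $\le3+4$. They vanish for $c\ne d$ by Lemma 3.1. Similarly $\iota^*\sigma$ has degree one. The remaining cases follow from Proposition 3.4, because $\iota^*$ is a morphism of algebras.

*Step 3: self-duality.* Consider the triple products
$$\tau_{abc}\colon\mathfrak h_a\otimes\mathfrak h_b\otimes\mathfrak h_c\longrightarrow\mathfrak h(X)\xrightarrow{\ \int_X\ }\mathbf 1(-10).$$
Suppose one index is at least 6. Then the product contains a factor $\sigma$, and
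$$\int_X\sigma\cdot(-)=\tfrac12\int_{\widehat D}\iota^*(-).$$
By Lemma 3.1, $\int_{\widehat D}$ vanishes on $\mathfrak h_d(\widehat D)$ for $d\ne9$. Step 2 and Proposition 3.4 therefore give
$$\tau_{abc}=0\qquad\text{if }\max(a,b,c)\ge6\text{ and }a+b+c\ne10.\tag{3.1}$$
If $a,b\le5$, the source of $\tau_{ab0}$ has degree and length at most 10. By Lemma 3.1 this morphism also vanishes unless $a+b=10$. So the decomposition is self-dual, and Poincaré duality identifies $\mathfrak h_d$ with $\mathfrak h_{10-d}^\vee(-10)$.

*Step 4: the product.* Let $\mu^d_{ab}\colon\mathfrak h_a\otimes\mathfrak h_b\to\mathfrak h_d$ be a component of the product with $d\ne a+b$. We must show that it is zero. It is adjoint to $\tau_{a,b,10-d}$. By (3.1) it vanishes if $a\ge6$, or $b\ge6$, or $d\le4$.

Suppose $a+b\le6$ and $d\ge5$. The total length is at most $6+5=11$, and $a+b\le d+1$. So $\mu^d_{ab}=0$ by Lemma 3.1.

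The product therefore respects degrees whenever $a+b\le6$ or $\max(a,b)\geq 6$. In particular, it does so for $a=1$ and all $b$.

We finish by induction on $a+b$, where $a,b\le5$. If $a,b\in\{0,1,3\}$, then $a+b\le6$. Otherwise we may assume $a\in\{2,4,5\}$. By construction, the product on $\mathfrak h_a\otimes\mathfrak h_b$ factors through the product on $\mathfrak h_1\otimes(\mathfrak h_{a-1}\otimes\mathfrak h_b)$. By induction and the case $a=1$, it lands in $\mathfrak h_{a+b}$.

The last assertion of the theorem is Lemma 3.1 applied to $\mathrm{Hom}(\mathbf 1(-d),\mathfrak h_c)$. ∎

## 4 Tenfolds of cubic type

### 4.1 Proof of Theorem 1.1

A self-dual multiplicative Chow–Künneth decomposition, with the Chern classes in $\mathrm{CH}^*_{(0)}$, is given by finitely many cycles and identities on powers of the variety. It therefore specializes in smooth proper families, including families of algebraic spaces (see [Rie1]). It also passes between birational hyperkähler varieties. Indeed, Rieß's correspondence is an isomorphism of their motives as algebras, and it preserves the degree map and the Chern classes [Rie1, Rie2, Via].

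By Theorem 3.5, the theorem holds for $X_Y$ when $Y$ is a very general complex cubic. The period map for cubic fourfolds is dominant [Voi1]. Moreover, varieties of OG10 type with Hodge isometric $H^2(-,\mathbb Z)$ are birational, by the Torelli theorem [Mar2] and Onorati's computation of the monodromy group [Ono]. So the theorem holds for a very general tenfold of cubic type.

Let $X'$ be any tenfold of cubic type. It suffices to exhibit a birational model of $X'$ as a specialization of very general ones.

Primitive wall divisors in type OG10 have bounded square [MO]. Choose $L\in\Lambda_0$ of positive square such that the square of a generator of $L^\perp\subset\Lambda_0$ is more negative than this bound. After passing to a birational model and changing the marking by a Hodge isometry, we may assume that $L$ is big and nef on $X'$ [Mar2, MaZ].

Let $\mathcal X$ be a deformation of $X'$ over a disc, along which $\Lambda_0$ stays algebraic, and whose very general fibre is very general of cubic type. By the basepoint-free and Kawamata–Viehweg theorems, after shrinking the disc a large power of $L$ defines a bimeromorphic morphism $\mathcal X\to\overline{\mathcal X}$ onto a projective family. By its choice, $L$ is ample on the very general fibre. So we may assume that this morphism is an isomorphism over the punctured disc.

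By Artin's theorem on formal modifications [Art], the completion of $\mathcal X$ along $X'$ algebraizes to a smooth proper algebraic space over $\mathbb C[[s]]$. Its geometric generic fibre comes from the projective family $\overline{\mathcal X}$, so it is isomorphic as an abstract scheme to a very general fibre. The decomposition therefore specializes to $X'$.

Finally, $\mathrm{CH}^1(X')$ injects into cohomology, so it equals $\mathrm{CH}^1(X')_{(0)}$. ∎

### 4.2 Proof of Corollary 1.2

The cycle $o$ spans $\mathrm{CH}^{10}(X)_{(0)}$. By self-duality the projector onto $\mathfrak h_{10}$ is $[X]\times o$. Hence $\Gamma^m(X,o)$ is the projection of the small diagonal of $X^m$ to $\big(\bigoplus_{d\le9}\mathfrak h_d\big)^{\otimes m}$.

Under Poincaré duality, this projection is the integral of the $m$-fold product, restricted to $\big(\bigoplus_{d\ge1}\mathfrak h_d\big)^{\otimes m}$. For $m=11$ that product vanishes by multiplicativity. ∎

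### 4.3 Proof of Corollary 1.3

On the generic tenfold, embed each $\mathfrak h_d$ in a sum of motives $\mathfrak t^{\otimes i}(-d)$ with $i\le5$. By Lemma 3.1, the following morphisms are linear combinations of matchings:

* the projectors onto the $\mathfrak h_d$;
* the products $\mathfrak h_1\otimes\mathfrak h_d\to\mathfrak h_{d+1}$;
* the monomials in Chern classes, viewed as morphisms $\mathbf 1(-d)\to\mathfrak h_d$.

Since $\mathfrak h_1\cong\mathfrak t(-1)\oplus\mathbf 1(-1)^2$, these descriptions are identities between cycles on powers of the tenfold. As in Section 4.1 they pass to any $X'$ of cubic type. There $\mathfrak t$ is replaced by a self-dual motive $\mathfrak t'$, such that $\mathfrak t'(-1)$ has realization $\Lambda_0^\perp\otimes\mathbb Q$.

The divisor classes split off an orthogonal summand, so that $\mathfrak t'=\mathbf 1^{\oplus r}\oplus\mathfrak t_{\rm tr}$. The realization of $\mathfrak t_{\rm tr}$ has dimension at least two, since it contains the symplectic form and its conjugate. By the descriptions above, a polynomial in divisors and Chern classes of $X'$ is a collection of linear combinations of matchings in groups
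$$\mathrm{Hom}\big(\mathbf 1,\mathfrak t_{\rm tr}^{\otimes i}\big),\qquad i\le5.$$
Such matchings involve at most two pairs. On a quadratic space of dimension at least two they are linearly independent. So the polynomial vanishes in $\mathrm{CH}^*(X')$ as soon as it vanishes in cohomology. ∎
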